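\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title[Volterra operators and arbitrary weights]{Volterra type integration operators between Hardy spaces and Bergman spaces with arbitrary non-radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\omega$ be any finite positive measure on the unit disk; no symmetry, doubling or smoothness is assumed. We determine the norm of the operator
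\[
J_g(f)(z)=\int_0^z f(\zeta)g'(\zeta)\,d\zeta
\]
from the Bergman space $L^p_a(\omega)$ to the Hardy space $H^q$, up to constants independent of $\omega$, whenever $p>1$ or $p<q$, and we characterize its compactness. The proof rests on a reproducing kernel thesis valid for every weight and, for $p>2$, on a decomposition of the disk into regions where $L^p_a(\omega)$ behaves like $H^p$. In the opposite direction we show that no such uniform testing theorem exists.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{weight} we mean any finite positive Borel measure $\omega$ on the unit disk $\D$, for instance a positive integrable function times the normalized area measure $dA$. For $0<p<\infty$, the \emph{Bergman space} $L^p_a(\omega)$ is formed by those $f$ in the space $H(\D)$ of analytic functions for which
\[
\|f\|:=\Big(\int_\D|f|^p\,d\omega\Big)^{1/p}<\infty .
\]
The Hardy space of the disk is denoted by $H^q$. Each $g\in H(\D)$ induces the \emph{Volterra type integration operator}
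\[
J_g(f)(z)=\int_0^zf(\zeta)g'(\zeta)\,d\zeta,\qquad z\in\D .
\]

The theory of $J_g$ on Hardy spaces is due to Pommerenke \cite{Po}, Aleman and Siskakis \cite{AS1}, and Aleman and Cima \cite{AC}. On Bergman spaces it has been developed one class of weights at a time; see \cite{AS2,PP,PR1} for radial weights, and \cite{ACo,PR2} for non-radial weights of B\'ekoll\'e--Bonami or doubling type. Wu \cite{Wu} began the study of $J_g$ from standard Bergman spaces into $H^q$. Miihkinen, Pau, Per\"al\"a and Wang \cite{MPPW} settled the remaining exponents, and compactness was treated in \cite{CPW}. Duan, Wang and Wang \cite{DWW} extended these results to the class $\mathcal D$ of radial two-sided doubling weights. Related embeddings into tent spaces for radial doubling weights are in \cite{PRS}, and fractional versions are in \cite{DL,ZG}. In these works, regularity of the weight supplies explicit test functions and local mean value inequalities. Recent work on non-radial embeddings \cite{FGHZ} also assumes a mean value inequality and local doubling.

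Our aim is to remove every hypothesis on the weight. Put
\[
\rho(z)=\sup\{|f(z)|:\|f\|\le1\}.
\]
If $J_g:L^p_a(\omega)\to H^q$ is bounded and $g$ is not constant, then $\rho$ is bounded on every circle in $\D$ that avoids the zeros of $g'$. By the maximum principle, $\rho$ is then locally bounded. So we lose nothing by \emph{assuming throughout that $\rho$ is locally bounded}. By Montel's theorem and Fatou's lemma, $\rho$ is continuous, and each $a\in\D$ has an \emph{extremal function} $k_a$ with
\[
\|k_a\|=1,\qquad k_a(a)=\rho(a).\qquad\text{We write}\quad d\nu_a=|k_a|^p\,d\omega .
\]
For $p>1$, uniform convexity shows that $k_a$ is unique and depends continuously on $a$. For $p=2$ it is the normalized reproducing kernel.

Some notation is needed to state the results. Let $\varphi_z(\zeta)=(z-\zeta)/(1-\bar z\zeta)$ and
\[
\langle z,\zeta\rangle=1-|\varphi_z(\zeta)|^2,\qquad
D(z,\delta)=\{|\varphi_z|<\delta\},\qquad
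d\lambda(z)=\frac{dA(z)}{(1-|z|^2)^2}.
\]
For $\xi$ on the unit circle $\T$, let $\Gamma(\xi)=\{z:|z-\xi|<2(1-|z|)\}$. Unless stated otherwise, $I,J,K$ are dyadic arcs of $\T$, and $|I|$ is normalized length. The sets
\[
Q_I=\{t\xi:\ \xi\in I,\ 1-|I|\le t<1-|I|/2\}
\]
partition $\D$. Let $z_I$ be the point of modulus $1-|I|/2$ on the radius through the midpoint of $I$. For a function $F$ on $\D$, define the square function
\[
\cS F=\Big(\sum_J|J|^2\sup_{Q_J}|F|^2\,\chi_J\Big)^{1/2}.
\]

For $p>2$ we partition the dyadic arcs by a stopping rule that involves only $\omega$ and $p$. Let $\eta=\eta(p)>0$ be the small constant fixed in Lemma \ref{lower}. The circle $\T$ is a \emph{root}. If $I$ is a root, its \emph{successors} are the maximal arcs $J\subsetneq I$ such that
\begin{equation}\label{stop}
\frac1{\lambda(Q_I)}\int_{Q_I}\int_\D\langle z_J,\zeta\rangle\,d\nu_a(\zeta)\,d\lambda(a)>\eta\,\frac{|J|}{|I|},
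\end{equation}
and these are roots too. The \emph{tree} with root $I$ consists of the arcs $J\subset I$ that are contained in no successor of $I$. Let $\cT$ be the family of all trees. With $1/r=1/2-1/p$, put
\[
\gamma_J=|J|^{1+\frac1p}\sup_{Q_J}\rho|g'|,\qquad
\Sigma_I=\sum_{T\in\cT}\Big(\sum_{J\in T,\ J\subset I}\gamma_J^2\chi_J\Big)^{r/2}.
\]
When $q<p$ we write $1/s=1/q-1/p$.

The first two theorems describe boundedness and compactness.

\begin{theorem}\label{main}
Let $\omega$ be a weight and $g\in H(\D)$. In each of the following cases $J_g:L^p_a(\omega)\to H^q$ is bounded if and only if $\cN(g)<\infty$. Moreover $\|J_g\|\asymp\cN(g)$, with constants depending only on $p$ and $q$.
\begin{description}
\item[(A)] If $0<p<q<\infty$ or $1<p=q\le2$, then $\cN(g)=\sup_{a\in\D}\|J_gk_a\|_{H^q}$. For $p<q$ this is comparable to $\sup_{z\in\D}(1-|z|)^{1+1/q}\rho(z)|g'(z)|$.
\item[(B)] If $2<p=q<\infty$, then $\cN(g)=\sup_I\big(\frac1{|I|}\int_I\Sigma_I\,d\xi\big)^{1/r}$.
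\item[(C)] If $0<q<p$ and $2<p<\infty$, then $\cN(g)=\|\Sigma_\T^{1/r}\|_{L^s(\T)}$.
\item[(D)] If $0<q<p$ and $1<p\le2$, then $\cN(g)=\|\tau^*\|_{L^s(\T)}$, where $\tau^*(\xi)=\sup_{\Gamma(\xi)}\tau$ and
\[
\tau(a)=(1-|a|)^{1/p}\Big(\int_\T\cS(k_ag')(\xi)^{q/2}\,\frac{1-|a|^2}{|\xi-a|^2}\,d\xi\Big)^{2/q}.
\]
\end{description}
\end{theorem}

\begin{theorem}\label{compact}
Let $g_n'=z^ng'$. In each case of Theorem \ref{main}, $J_g$ is compact if and only if $\cN(g_n)\to0$. In case \textup{(C)} every bounded $J_g$ is compact.
\end{theorem}

Behind cases (A) and (D) is a reproducing kernel thesis for embeddings. Call a Borel function $v:\D\to(0,\infty)$ \emph{slowly varying}, with constant $L$, if $v(z)\le Lv(w)$ whenever $w\in D(z,1/2)$.

\begin{theorem}\label{embed}
Let $1<p<\infty$, let $\omega$ be a weight, let $h\in H(\D)$, and let $v$ be slowly varying with constant $L$. Then
\[
\int_\D|fh|^pv\,d\lambda\le C(p,L)\,\|f\|^p\,\sup_{a\in\D}\int_\D|k_a(z)h(z)|^p\,\frac{(1-|a|^2)^2}{|1-\bar az|^2}\,v(z)\,d\lambda(z)
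\]
for all $f\in L^p_a(\omega)$.
\end{theorem}

In particular, for $p>1$ and $\alpha>-1$, the reverse Carleson inequality
\[
\int_\D|f|^p(1-|z|^2)^\alpha\,dA\le C\int_\D|f|^p\,d\omega,\qquad f\in H(\D),
\]
holds if and only if $\rho$ is locally bounded and the left side is bounded on the family $\{k_a\}$. No direct Carleson condition on $\omega$ is needed. For earlier work on this inequality see \cite{L2} and the survey \cite{FHR}.

The last theorem shows that operators from Hardy spaces into Bergman spaces behave in the opposite way: they can imitate any operator of finite rank.

\begin{theorem}\label{wild}
Let $1<p<\infty$, $0<q<\infty$, $\ell_1,\dots,\ell_n\in(H^p)^*$ and $\varepsilon>0$. There are a polynomial $g$ and a weight $\omega$, with a smooth positive density on $\overline\D$, such that
\[
\Big|\int_\D|J_gf|^q\,d\omega-\sum_{j=1}^n|\ell_j(f)|^q\Big|\le\varepsilon\qquad\text{whenever }\|f\|_{H^p}\le1 .
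\]
Consequently, testing on normalized Szeg\H{o} kernels does not control the norm of $J_g:H^p\to L^q_a(\omega)$ with a constant independent of $\omega$.
\end{theorem}

\begin{remark}
Theorems \ref{main} and \ref{compact} cover all exponents except $0<q\le p\le1$. That range is not settled here, because our argument uses H\"older's inequality in $L^p(\omega)$ with a finite conjugate exponent. The relation with \cite{DWW} is explained in Remark \ref{recover}.
\end{remark}

\begin{remark}
We never estimate $k_a$ in terms of $\omega$. Instead, Lemma \ref{key} says that if $\nu_a$ has much more mass between a point and the circle than near the point, then a localization of $k_a$ is almost extremal there. Lemma \ref{boot} turns this into an embedding theorem.

Several ingredients are borrowed. Dividing out a zero and integrating against an annihilating measure is a classical device in mean polynomial approximation \cite{Br,Th}. Lemma \ref{key} is in the spirit of the theorem of Aleman, Richter and Sundberg \cite{ARS} on nontangential limits, although we use neither that theorem nor analytic capacity. The potential in Lemma \ref{boot} is modelled on that of Jones \cite{Jo}. The absorption and randomization arguments go back to Luecking \cite{L1,L3}; see also \cite{MPPW,DWW}. The use of Pisier's theorem for $q<p$ follows Verbitsky \cite{Ve}.
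\end{remark}

The constants in $\lesssim$, $\gtrsim$ and $\asymp$ may depend on the exponents and on constants of slow variation. Except in Remark \ref{recover}, they never depend on $\omega$. We write $p'=p/(p-1)$, $\|\cdot\|_t$ for the quasi-norm of $L^t(\T)$, and $M$ for the Hardy--Littlewood maximal operator. Finally,
\[
\tilde f=|f|/\rho,\qquad \psi_z(\zeta)=\frac{1-|z|^2}{1-\bar z\zeta},
\]
so that $\tilde f\le\|f\|$, $|\psi_z|\le2$ and $\psi_z(z)=1$.

\section{From Bergman space into Hardy space}

We take the four cases of Theorem \ref{main} in turn. Theorem \ref{embed} is proved within the first case, and Theorem \ref{compact} at the end of the section.

\subsection{Case A}

\begin{proposition}\label{A}
If $0<p<q<\infty$ or $1<p=q\le2$, then $\|J_g\|\asymp\sup_a\|J_gk_a\|_{H^q}$. If $p<q$, both are comparable to $\sup_z(1-|z|)^{1+1/q}\rho(z)|g'(z)|$.
\end{proposition}

The proof needs several lemmas. The first is known \cite{FJ}, and we recall the argument.

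\begin{lemma}\label{dyadic}
Let $0<t<\infty$ and $b_J\ge0$.
\begin{enumerate}
\item[(i)] If $\Omega_J$ lies in a fixed dilate of $J$ and $|\Omega_J|\gtrsim|J|$, then $\|\sum b_J\chi_{\Omega_J}\|_t\asymp\|\sum b_J\chi_J\|_t$.
\item[(ii)] If $|\{\sum_{J\subset I}b_J\chi_J>\mu_I\}|\le|I|/2$ for every $I$, then $\|\sum b_J\chi_J\|_t\lesssim\|\sup_I\mu_I\chi_I\|_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $\alpha>\max\{1,1/t\}$. Then $\chi_J\lesssim(M\chi_{\Omega_J})^\alpha$ and $\chi_{\Omega_J}\lesssim(M\chi_J)^\alpha$. Apply the Fefferman--Stein maximal inequality in $L^{\alpha t}(\ell^\alpha)$.

(ii) We may assume that finitely many $b_J$ are nonzero. Select $\T$. When $I$ has been selected, select the maximal $J\subset I$ with $\sum_{J\subset K\subset I}b_K>\mu_I$. By hypothesis they leave uncovered a set $\Omega_I\subset I$ with $|\Omega_I|\ge|I|/2$. These sets are disjoint, and $\sum b_J\chi_J\le\sum_{I\text{ selected}}\mu_I\chi_I$. Now use (i).
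\end{proof}

Fix an absolute $\delta_0<1$ such that $Q_J^*=D(z_J,\delta_0)$ contains $D(z,1/2)$ for all $J$ and $z\in Q_J$. Write $J\sim K$ if $Q_J^*$ meets $Q_K^*$, and put
\[
(Ub)_J=\sum_{K\sim J}b_K .
\]
This sum has a bounded number of terms, so Lemma \ref{dyadic}(i) gives
\begin{equation}\label{neigh}
\Big\|\sum(Ub)_J\chi_J\Big\|_t\lesssim\Big\|\sum b_J\chi_J\Big\|_t .
\end{equation}
By Calder\'on's area theorem (see \cite{FS}), if $F\in H(\D)$ and $F(0)=0$, then $\|F\|_{H^q}\asymp\|(\int_{\Gamma(\cdot)}|F'|^2dA)^{1/2}\|_q$ for $0<q<\infty$, and likewise for cones of any other aperture. Together with Lemma \ref{dyadic}(i) and subharmonicity, this yields
\begin{equation}\label{area}
\|J_gf\|_{H^q}\asymp\|\cS(fg')\|_q .
\end{equation}

The next lemma uses the classical sweep of a measure to the circle.

\begin{lemma}\label{outer}
Let $0<p<\infty$ and $f\in L^p_a(\omega)$. There is $O\in H^p$ with $\|O\|_{H^p}=\|f\|$ and $\tilde f(z)^p\le(1-|z|^2)|O(z)|^p$ on $\D$.
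\end{lemma}

\begin{proof}
Let $f\ne0$ and $b(\xi)=\int\frac{1-|\zeta|^2}{|\xi-\zeta|^2}|f(\zeta)|^pd\omega(\zeta)$. Then $\int_\T b=\|f\|^p$ and $\inf b>0$. Let $O$ be outer with $|O|^p=b$ on $\T$. For $u=\psi_z^{2/p}/O\in H^\infty$, subharmonicity gives
\[
\tilde f(z)^p|O(z)|^{-p}\le\|uf\|^p\le\int_\T|u|^pb\,d\xi=1-|z|^2 .\qedhere
\]
\end{proof}

From here until the proof of Proposition \ref{A}, let $1<p<\infty$. The Hahn--Banach theorem and the case of equality in H\"older's inequality give
\begin{equation}\label{repr}
\frac{f(a)}{\rho(a)}=\int_\D f\,\overline{k_a}\,|k_a|^{p-2}\,d\omega,\qquad f\in L^p_a(\omega).
\end{equation}
Hence $\int u\,d\nu_a=u(a)$ for $u\in H^\infty$. Introduce the kernels
\[
P(z,\zeta)=|\psi_z(\zeta)|^2,\qquad E(z,\zeta)=P(z,\zeta)\frac{1-|\zeta|^2}{|1-\bar z\zeta|},
\]
which satisfy $E\le2P\le8$, and the functions
\begin{gather*}
m_a(z)=P(z,a)+\int P(z,\cdot)\,d\nu_a,\qquad
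e_a(z)=P(z,a)+\int E(z,\cdot)\,d\nu_a,\\
\kappa_w(z)=\min\Big\{1,\frac{1-|w|}{1-|z|}\Big\},\qquad V_w(z)=\kappa_w(z)P(w,z).
\end{gather*}
All of these are slowly varying in $z$, with absolute constants. Integrating the real part of $(1+\bar z\zeta)/(1-\bar z\zeta)$ against $\nu_a$, we find
\begin{equation}\label{herg}
\frac1{1-|z|^2}\int P(z,\cdot)\,d\nu_a
=\operatorname{Re}\frac{1+\bar za}{1-\bar za}-\int\frac{|z|^2(1-|\zeta|^2)}{|1-\bar z\zeta|^2}\,d\nu_a(\zeta).
\end{equation}
In particular,
\begin{equation}\label{mbound}
m_a(z)\lesssim\frac{1-|z|}{|1-\bar az|}\le1.
\end{equation}
The triangle inequality $|1-\bar zw|\le|1-\bar z\zeta|+|1-\bar\zeta w|$ gives
\begin{align}
P(w,\zeta)P(z,\zeta)&\le2P(w,z)P(z,\zeta)+2P(z,w)P(w,\zeta),\label{tri1}\\
P(w,z)P(z,\zeta)&\le2P(w,\zeta)\big(P(z,\zeta)+P(z,w)\big).\label{tri2}
\end{align}
The function $e_a$ will be an error term, and it is always summable.

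\begin{lemma}\label{error}
If $|w|\ge|a|$, then $\int V_we_a\,d\lambda\lesssim m_a(w)$.
\end{lemma}

\begin{proof}
Polar coordinates and the estimate $\int_\T|1-\bar\xi z|^{-\beta}d\xi\asymp(1-|z|)^{1-\beta}$, $\beta>1$, show that
\begin{equation}\label{FR}
\int E(z,\zeta)\,d\lambda(z)\lesssim1\quad(\zeta\in\D),\qquad
\int\kappa_w(z)P(z,\zeta)\,d\lambda(z)\lesssim1\quad(|\zeta|\le|w|).
\end{equation}
By \eqref{tri2} we have $P(w,z)E(z,\zeta)\le2P(w,\zeta)(E(z,\zeta)+2P(z,w))$. Therefore $\int V_wE(\cdot,\zeta)\,d\lambda\lesssim P(w,\zeta)$. In the same way, $\int V_wP(\cdot,a)\,d\lambda\lesssim P(w,a)$. Integrate the first estimate against $\nu_a$ and add the second.
\end{proof}

Replacing $\omega$ by its image under $\varphi_a$ turns $k_a\circ\varphi_a$ into the extremal function at the origin. To exploit this, put
\[
m_a^\circ(z)=\int P(\varphi_a(z),\varphi_a(\zeta))\,d\nu_a(\zeta),\qquad
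e_a^\circ(z)=\int E(\varphi_a(z),\varphi_a(\zeta))\,d\nu_a(\zeta).
\]
With $x=|1-\bar a\zeta|/|1-\bar az|$, the integrands equal $x^2P(z,\zeta)$ and $xE(z,\zeta)$. The triangle inequality gives $(x-1)^2P(z,\zeta)\le P(z,a)$. Since $1\le 2x^2+2(x-1)^2$, $x\le2+(x-1)^2$ and $x^2\le2+2(x-1)^2$, we obtain
\begin{equation}\label{transfer}
\begin{gathered}
m_a\lesssim m_a^\circ+P(\cdot,a),\qquad e_a^\circ+P(\cdot,a)\lesssim e_a,\\
P(\varphi_a(z),\varphi_a(\zeta))\lesssim P(z,\zeta)+P(z,a).
\end{gathered}
\end{equation}

The following lemma takes the place of all kernel estimates.

\begin{lemma}\label{key}
Let $a,w\in\D$, $0<\delta<1/2$ and $\|f\|\le1$. There is $z\in D(w,\delta)$ such that
\[
m_a(w)|f(z)|^p\le C(p,\delta)\big(|k_a(z)|^p+e_a(w)|f(z)|^p\big).
\]
\end{lemma}

\begin{proof}
By \eqref{transfer} it suffices to prove this with $m_a^\circ,e_a^\circ$ in place of $m_a,e_a$. That statement is M\"obius invariant, so let $a=0$, and write $k,\nu,m,e$ for $k_0,\nu_0,m_0^\circ,e_0^\circ$. Consider
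\[
R(z,\zeta)=\frac{(1-|z|^2)^2\,\zeta}{(\zeta-z)(1-\bar z\zeta)}
=P(z,\zeta)\Big(1+\frac{z(1-|\zeta|^2)}{\zeta-z}\Big).
\]
It satisfies
\begin{equation}\label{Rbound}
|R(z,\zeta)|\le\frac{P(z,\zeta)}{|\varphi_z(\zeta)|},\qquad
|R(z,\zeta)-P(z,\zeta)|\le\frac{E(z,\zeta)}{|\varphi_z(\zeta)|}.
\end{equation}
Let $z\ne0$ not be an atom of $\omega$. The function $R(z,\cdot)\,(f(z)k-k(z)f)$ has a removable singularity at $z$, belongs to $L^p_a(\omega)$, and vanishes at $0$. So \eqref{repr} gives
\[
f(z)\int R(z,\cdot)\,d\nu=k(z)\int R(z,\cdot)f\,\bar k\,|k|^{p-2}\,d\omega
\]
whenever the integrals converge absolutely. Consequently
\begin{equation}\label{basic}
|f(z)|\Big(m(z)-\int\frac{E(z,\cdot)}{|\varphi_z|}\,d\nu\Big)\le|k(z)|\int|R(z,\cdot)|\,|f|\,|k|^{p-1}\,d\omega .
\end{equation}

The $\lambda$-mean of $|\varphi_z(\zeta)|^{-1}$ over $z\in D(w,\delta)$ is at most $C_\delta$, uniformly in $w$ and $\zeta$. By \eqref{Rbound} and slow variation, the means of the two integrals in \eqref{basic} are therefore at most constant multiples of $e(w)$ and of
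\[
\int P(w,\cdot)|f||k|^{p-1}d\omega\lesssim m(w)^{1/p'},
\]
respectively. Chebyshev's inequality provides $z\in D(w,\delta)$ with
\[
|f(z)|\,m(w)\le C\big(|f(z)|\,e(w)+|k(z)|\,m(w)^{1/p'}\big),\qquad C=C(p,\delta).
\]
If $2Ce(w)\le m(w)$, then $m(w)|f(z)|^p\le(2C)^p|k(z)|^p$. Otherwise the assertion is trivial.
\end{proof}

For a bounded Borel function $c\ge0$ on $\D$, define
\[
[c]=\|c\|_\infty+\sup_{a\in\D}\int_{|z|\ge|a|}c(z)P(a,z)m_a(z)\,d\lambda(z),\qquad
\Phi_w(\zeta)=\int_{|z|\ge|w|}c(z)P(z,\zeta)\,d\lambda(z).
\]
For fixed $\zeta$, the quantity $\Phi_w(\zeta)$ is an absolutely continuous function of $|w|$ that decreases to $0$. Hence, for $n\ge1$ and $t>0$,
\begin{gather}
\Phi_w(\zeta)^n=n\int_{|z|\ge|w|}c(z)P(z,\zeta)\Phi_z(\zeta)^{n-1}\,d\lambda(z),\label{power}\\
\int_\D c(z)P(z,\zeta)\big(1+\Phi_z(\zeta)/t\big)^{-2}\,d\lambda(z)\le t.\label{jones}
\end{gather}

\begin{lemma}\label{boot}
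Let $c\ge0$ be bounded and $\lambda$-integrable, and suppose that
\begin{equation}\label{star}
\int cV_wm_a\,d\lambda\le C_0\Big(\int cV_w\tilde k_a^{\,p}\,d\lambda+\|c\|_\infty m_a(w)\Big),\qquad|w|\ge|a|.
\end{equation}
Let $B\ge[c]$ be positive and $W_z=1+\Phi_z/B$. Then
\begin{gather}
\int c\tilde f^p\,d\lambda\lesssim B\|f\|^p,\label{b1}\\
\int P(w,\cdot)W_w^n\,d\nu_a\lesssim m_a(w),\qquad|w|\ge|a|,\ n\ge0,\label{b2}\\
\tilde f(a)^p\lesssim\int P(a,\cdot)W_a^{-2}|f|^p\,d\omega,\label{b3}
\end{gather}
with constants depending only on $p$, $C_0$ and $n$. Moreover, $W_z(\zeta)$ is slowly varying in $z$ with an absolute constant.
\end{lemma}

\begin{proof}
We may assume $[c]>0$. The number
\[
\Lambda=\|c\|_\infty+\sup_{\|f\|\le1}\int c\tilde f^p\,d\lambda
\]
is finite, because $c$ is integrable. Since $\|k_a\psi_w^{2/p}\|^p\le m_a(w)$, hypothesis \eqref{star} gives
\begin{equation}\label{step}
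\int_{|z|\ge|w|}c(z)P(w,z)m_a(z)\,d\lambda(z)\lesssim\Lambda\,m_a(w),\qquad|w|\ge|a|.
\end{equation}

Fix $a$ and put $\Psi_n(w)=\int P(w,\cdot)\Phi_w^n\,d\nu_a$. Use \eqref{power}, \eqref{tri1}, \eqref{FR}, and the inequality $\Phi_z\le\Phi_w$ for $|z|\ge|w|$. The result is
\[
\Psi_n(w)\le2n\int_{|z|\ge|w|}c(z)P(w,z)\Psi_{n-1}(z)\,d\lambda(z)+Cn\|c\|_\infty\Psi_{n-1}(w).
\]
As $\Psi_0\le m_a$, induction and \eqref{step} give
\begin{equation}\label{moments}
\Psi_n(w)\le C_n\Lambda^nm_a(w),\qquad|w|\ge|a|.
\end{equation}
When $w=a$, the last step of the induction can use the definition of $[c]$ instead of \eqref{step}. This gives $\Psi_n(a)\le C_n\Lambda^{n-1}[c]$.

Fix an integer $n\ge2/(p-1)$ and let $t=\Lambda^{1-1/n}[c]^{1/n}$. Then
\[
\int P(a,\cdot)(1+\Phi_a/t)^{2/(p-1)}\,d\nu_a\lesssim1 .
\]
Applying \eqref{repr} to $f\psi_a^2$ and using H\"older's inequality, we get
\begin{equation}\label{local}
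\tilde f(a)^p\le\Big(\int P(a,\cdot)|f||k_a|^{p-1}d\omega\Big)^p\lesssim\int P(a,\cdot)(1+\Phi_a/t)^{-2}|f|^p\,d\omega .
\end{equation}
Integrate against $c(a)\,d\lambda(a)$ and use \eqref{jones}. Since $\|c\|_\infty\le t$, it follows that
\[
\Lambda\lesssim t=\Lambda^{1-1/n}[c]^{1/n}.
\]
Thus $\Lambda\lesssim B$ and $t\lesssim B$. This proves \eqref{b1}, and now \eqref{moments} and \eqref{local} give \eqref{b2} and \eqref{b3}. Finally, if $w\in D(z,1/2)$, integration over the annulus between $|z|$ and $|w|$ shows that $|\Phi_z-\Phi_w|\lesssim\|c\|_\infty\le B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
Assume that the supremum in the theorem is at most $1$. Put $u=\rho|h|$ and $c=u^pv$. The sub-mean value inequality for $|k_a\psi_a^{2/p}h|^p$ at $a$ gives $\|c\|_\infty\lesssim1$. Multiplying $v$ by $\min\{1,(1-|z|)/\varepsilon\}^2$ changes $L$ by at most an absolute factor. So by monotone convergence we may assume that $\int c\,d\lambda<\infty$.

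We verify \eqref{star}. Let $\zeta\in\D$, $f=k_\zeta$ and $u^*(\zeta)=\sup_{D(\zeta,1/2)}u$. We have $|fh|\le u$, with equality at $\zeta$. By the Schwarz lemma,
\[
u(\zeta)\le|f(z)h(z)|+4\delta u^*(\zeta),\qquad z\in D(\zeta,\delta).
\]
Choosing $z$ by Lemma \ref{key}, we obtain
\[
m_a(\zeta)u(\zeta)^p\le(8\delta)^pm_a(\zeta)u^*(\zeta)^p+C_\delta\sup_{D(\zeta,1/2)}|k_ah|^p+C_\delta\,e_a(\zeta)u^*(\zeta)^p .
\]
By subharmonicity, the suprema of $u^p$ and $|k_ah|^p$ over $D(\zeta,1/2)$ are bounded by constant multiples of their $\lambda$-integrals over $D(\zeta,3/4)$. Multiply by $v(\zeta)V_w(\zeta)$ and integrate. Fubini's theorem and slow variation give
\[
\int cV_wm_a\,d\lambda\le C\delta^p\int cV_wm_a\,d\lambda+C_\delta\int cV_w\tilde k_a^{\,p}\,d\lambda+C_\delta\int cV_we_a\,d\lambda,
\]
where $C=C(p,L)$. The left side is finite. Taking $C\delta^p\le1/2$ and using Lemma \ref{error}, we arrive at \eqref{star}.

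With $w=a$, \eqref{star} and the testing hypothesis give $[c]\lesssim1$. The theorem now follows from \eqref{b1}.
\end{proof}

Next we pass from integrals to square functions. The factor $v$ below will be needed in Case D.

\begin{lemma}\label{rkt}
Let $1<p\le2$ and $H=|h|v$, where $h\in H(\D)$ and $v$ is slowly varying. Then
\[
\sup_{\|f\|\le1}\|\cS(fH)\|_p\lesssim\sup_{a\in\D}\|\cS(k_a\psi_a^{2/p}H)\|_p .
\]
\end{lemma}

\begin{proof}
Since $p\le2$, the expression $\|b\|_*=\int_\T(\sum|b_J|^{2/p}\chi_J)^{p/2}d\xi$ is a lattice norm on sequences. By \eqref{neigh}, $\|Ub\|_*\le C_1\|b\|_*$. Put $b_J(f)=|J|^p\int_{Q_J}|fH|^p\,d\lambda$. Subharmonicity and \eqref{neigh} show that $\|b(f)\|_*\asymp\|\cS(fH)\|_p^p$.

Let $d\ge0$ be a nonzero, finitely supported sequence of dual norm at most $1$. Following the algorithm of Rubio de Francia, put $d'=\sum_{n\ge0}(2C_1)^{-n}U^nd$. Since $U$ is symmetric, $d'$ has dual norm at most $2$. Also $d'\ge d$, and $d'_K\le2C_1d'_J$ for $K\sim J$. Hence $v^p\sum d'_J|J|^p\chi_{Q_J}$ is slowly varying. For $\|f\|\le1$, Theorem \ref{embed} gives
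\[
\sum b_J(f)d_J\le\sum b_J(f)d'_J\lesssim\sup_a\sum b_J(k_a\psi_a^{2/p})d_J'\le2\sup_a\|b(k_a\psi_a^{2/p})\|_* .
\]
Take the supremum over $d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{A}]
For $1<p=q\le2$, apply Lemma \ref{rkt} with $H=|g'|$ and use \eqref{area}.

Let $0<p<q$ and $\beta=\sup_z(1-|z|)^{1+1/q}\rho(z)|g'(z)|$. If $a\in Q_J$, then
\begin{equation}\label{point}
\cS(k_ag')\ge|J|\,\rho(a)|g'(a)|\,\chi_J .
\end{equation}
So $\beta\lesssim\sup_a\|J_gk_a\|_{H^q}\le\|J_g\|$. Conversely, let $\|f\|=1$. Take $O$ from Lemma \ref{outer}, and let $O^*$ be its nontangential maximal function for a large fixed aperture. For $\xi\in J$,
\[
|J|\sup_{Q_J}|fg'|\lesssim\beta\,|J|^{\frac1p-\frac1q}\min\{O^*(\xi),|J|^{-1/p}\}.
\]
Summing two geometric series gives $\cS(fg')\lesssim\beta(O^*)^{p/q}$. Since $\|O^*\|_p\lesssim1$, we get $\|J_g\|\lesssim\beta$.
\end{proof}

\subsection{Case B}

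In this subsection $p>2$. We reduce $J_g$ to a model on the trees, for every $q$, and then compute the norm of the model for $q=p$.

Since $p'<2$, the pole of $R$ is $p'$-integrable, and Lemma \ref{key} can be sharpened. The function
\[
e_a^\sharp(z)=\int E(\varphi_a(z),\varphi_a(\zeta))\,|\varphi_z(\zeta)|^{-p'}\,d\nu_a(\zeta)
\]
satisfies, by Fubini's theorem,
\begin{equation}\label{sharp}
\int_{D(w,\delta_0)}e_a^\sharp\,d\lambda\lesssim e_a^\circ(w),\qquad a,w\in\D .
\end{equation}

\begin{lemma}\label{cocycle}
Let $a\in\D$. For almost every $z$ and all Borel functions $0\le G\le1$,
\begin{gather}
m_a^\circ(z)\lesssim\tilde k_a(z)^p+e_a^\sharp(z),\label{c1}\\
m_a(z)\int G\,d\nu_z\lesssim\int G\,P(z,\cdot)\,d\nu_a+P(z,a)+e_a^\sharp(z).\label{c2}
\end{gather}
In particular, \eqref{star} holds for every bounded $c\ge0$, with $C_0=C_0(p)$.
\end{lemma}

\begin{proof}
First let $a=0$, with the notation of the proof of Lemma \ref{key}. Let $z\neq0$ not be an atom of $\omega$, and suppose that $e^\sharp=e_0^\sharp(z)$ is finite. Write $m=m(z)$. Apply \eqref{basic} to $f=k_z\psi_z^{-2/p}$ and use H\"older's inequality:
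\[
\rho(z)(m-e^\sharp)\le|k(z)|\Big(\int P\,|R/P|^{p'}\,d\nu\Big)^{1/p'}\le|k(z)|\,(m+Ce^\sharp)^{1/p'} .
\]
The last step uses \eqref{Rbound}, $E\le 2P$, and $(1+x)^{p'}\le1+C(x+x^{p'})$. Thus
\[
\tilde k(z)\,m^{-1/p}\ge1-Ce^\sharp/m,
\]
which implies \eqref{c1}.

Let $u$ be the unimodular multiple of $m^{-1/p}k\psi_z^{2/p}$ with $u(z)\ge0$. Then $\|u\|=1$, and evaluation at $z$ gives $\|(u+k_z)/2\|\ge1-Ce^\sharp/m$. By Clarkson's inequality,
\[
\|(u-k_z)/2\|^p\le1-\|(u+k_z)/2\|^p\lesssim e^\sharp/m .
\]
Hence $m\int G\,d\nu_z\lesssim\int GP(z,\cdot)\,d\nu+e^\sharp$.

M\"obius invariance and \eqref{transfer} now give \eqref{c1} and \eqref{c2} for all $a$. The last assertion follows from \eqref{c1}, \eqref{transfer}, \eqref{sharp}, the slow variation of $V_w$, and Lemma \ref{error}.
\end{proof}

The next two lemmas show that the stopping rule acts neither too late nor too often.

\begin{lemma}\label{lower}
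If $\eta=\eta(p)$ is small enough, the following holds. Let $J\ne I$ belong to the tree with root $I$. For $a$ in at least half of $Q_I$, we have $\tilde k_a^{\,p}\gtrsim|J|/|I|$ on at least half of $Q_J$. Both halves are measured by $\lambda$.
\end{lemma}

\begin{proof}
Put $\Delta_a(z)=\int\langle z,\zeta\rangle\,d\nu_a(\zeta)$. Then
\[
\langle a,z\rangle\le m_a^\circ(z)+\Delta_a(z),\qquad e_a^\circ(z)\le2\Delta_a(z).
\]
For $a=0$ these follow from \eqref{herg} and from $E(z,\zeta)\le2\langle z,\zeta\rangle$, and both statements are M\"obius invariant. So by \eqref{c1}, for almost all $(a,z)\in Q_I\times Q_J$,
\[
|J|/|I|\asymp\langle a,z\rangle\lesssim\tilde k_a(z)^p+e_a^\sharp(z)+\Delta_a(z).
\]
Since \eqref{stop} fails for $J$, \eqref{sharp} shows that the mean of $e_a^\sharp(z)+\Delta_a(z)$ over $Q_I\times Q_J$ is $\lesssim\eta|J|/|I|$. For small $\eta$, Chebyshev's inequality gives $\tilde k_a(z)^p\gtrsim|J|/|I|$ on at least three quarters of $Q_I\times Q_J$. The lemma follows from Fubini's theorem.
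\end{proof}

For a sequence $c=(c_J)\ge0$, put
\[
\|c\|_\cT=\sup_{T\in\cT}\ \sup_{I\in T}\ \frac1{|I|}\sum_{J\in T,\ J\subset I}c_J|J| .
\]
We identify $c$ with the function $\sum c_J\chi_{Q_J}$.

\begin{lemma}\label{pack}
We have $[c]\lesssim\|c\|_\cT$.
\end{lemma}

\begin{proof}
Let $\|c\|_\cT\le1$, so that $\|c\|_\infty\le1$. Fix $b\in\D$, and let $\ell$ be the dyadic length with $\ell/2<1-|b|\le\ell$. Put $\theta_J=P(b,z_J)m_b(z_J)$. We must show that $\sum_{|J|\le\ell}c_J\theta_J\lesssim1$.

\textbf{Step 1.} We claim that
\begin{equation}\label{mono}
\theta_J/|J|\lesssim\theta_I/|I|\qquad\text{if }J\subset I,\ |I|\le\ell .
\end{equation}
Let $z,w$ lie on one radius, with $|b|\le|w|\le|z|$. Then $|1-\bar zb|\asymp|1-\bar wb|$. Consider \eqref{herg} with $a=b$. The last integral increases along the radius, because $|z|/|1-\bar z\zeta|=|1/\bar z-\zeta|^{-1}$ does. The values of the other term on the right at $z$ and at $w$ differ by at most $C(1-|w|)|1-\bar wb|^{-2}$. The same quantity bounds $P(z,b)/(1-|z|)$, and it is comparable to $P(w,b)/(1-|w|)$. Hence
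\[
m_b(z)/(1-|z|)\lesssim m_b(w)/(1-|w|).
\]
Since $P(b,z)\asymp P(b,w)$, slow variation gives \eqref{mono}.

Group the arcs of length at most $\ell$ under the largest arc of their tree that contains them and has length at most $\ell$. By \eqref{mono},
\[
\sum_{|J|\le\ell}c_J\theta_J\lesssim\sum_{|I|=\ell}\theta_I+\sum_{I\text{ root},\ |I|<\ell}\theta_I .
\]
By \eqref{mbound}, $\theta_I\lesssim|I|\,\ell^{-1}P(b,\xi)$ for $\xi\in I$ and $|I|\le\ell$. Also $\int_\T P(b,\xi)\,d\xi\le2\ell$. This bounds the first sum. It also bounds the sum over roots of which at most half is covered by successors, because the uncovered parts of distinct roots are disjoint.

\textbf{Step 2.} For a root $I$, put $G_I(\zeta)=\sum_J\langle z_J,\zeta\rangle$, summed over the successors of $I$. Writing $d=|\xi-\zeta|$, we have
\[
\langle z_J,\zeta\rangle\asymp\int_J\frac{1-|\zeta|}{(d+|J|)^2}\,d\xi,\qquad
P(z_I,\zeta)\asymp\frac{|I|^2}{(d+|I|)^2}\quad(\xi\in I).
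\]
So $G_I\lesssim\int_\T(1-|\zeta|)d^{-2}\,d\xi\lesssim1$. If $\ell_0>\ell_1>\cdots$ are the lengths of the roots containing $\xi$, then
\[
\sum_n\frac{\ell_n^2}{(d+\ell_n)^2(d+\ell_{n+1})^2}\lesssim\frac1{d^2}.
\]
Indeed, the terms with $\ell_{n+1}\ge d$ are at most $\ell_{n+1}^{-2}$, and those with $\ell_n\le d$ are at most $\ell_n^2d^{-4}$. At most one term remains, and it is at most $d^{-2}$. Therefore
\begin{equation}\label{overlap}
\sum_{I\text{ root}}P(z_I,\zeta)G_I(\zeta)\lesssim1,\qquad\zeta\in\D .
\end{equation}

Suppose that the successors of $I$ cover more than half of $I$. By \eqref{stop}, the mean of $\int G_I\,d\nu_z$ over $z\in Q_I$ is at least $\eta/2$. Average \eqref{c2}, with $a=b$, over $z\in Q_I$. By \eqref{sharp} and \eqref{transfer},
\[
m_b(z_I)\lesssim\int G_I\,P(z_I,\cdot)\,d\nu_b+e_b(z_I).
\]
Multiply by $P(b,z_I)\le4$ and sum over all such roots with $|I|<\ell$. By \eqref{overlap} and Lemma \ref{error}, the total is $\lesssim1+\int V_be_b\,d\lambda\lesssim1$.
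\end{proof}

We obtain a Carleson embedding theorem for an arbitrary weight.

\begin{proposition}\label{carleson}
For every sequence $c\ge0$,
\[
\sup_{\|f\|\le1}\sum_Jc_J\sup_{Q_J}\tilde f^p\asymp\|c\|_\cT,\qquad\|Uc\|_\cT\lesssim\|c\|_\cT .
\]
\end{proposition}

\begin{proof}
Let $c$ be finitely supported with $\|c\|_\cT\le1$. By Lemmas \ref{cocycle} and \ref{pack}, Lemma \ref{boot} applies with $B\asymp1$. For $K\sim J$, \eqref{b3} and slow variation give
\[
\sup_{Q_K}\tilde f^p\lesssim\int_{Q_J}\int P(z,\cdot)W_z^{-2}|f|^p\,d\omega\,d\lambda(z).
\]
So by \eqref{jones} and monotone convergence, for all $c\ge0$,
\begin{equation}\label{upper}
\sum_K(Uc)_K\sup_{Q_K}\tilde f^p\lesssim\|c\|_\cT\|f\|^p .
\end{equation}

Conversely, suppose that the supremum in the proposition is at most $1$. Testing on extremal functions gives $c_J\le1$. Let $T$ have root $I$. For $K\in T$ and $a\in Q_I$, put
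\begin{equation}\label{test}
u_{K,a}=(|I|/|K|)^{1/p}\,k_a\,\psi_{z_K}^2 .
\end{equation}
Then $\|u_{K,a}\|\lesssim1$ by \eqref{mbound}. Since $|\psi_{z_K}|\gtrsim1$ on $Q_J$ for $J\subset K$, Lemma \ref{lower} shows that the mean over $a\in Q_I$ of $\sup_{Q_J}\tilde u_{K,a}^{\,p}$ is $\gtrsim|J|/|K|$ whenever $J\in T$, $J\subset K$ and $J\ne I$. Hence $\|c\|_\cT\lesssim1$.

Applying this converse to $Uc$ and using \eqref{upper} proves the second assertion.
\end{proof}

For a sequence $x=(x_J)\ge0$, let
\[
N_Tx=\sup_{J\in T}x_J\chi_J,\qquad\|x\|_Y^p=\sum_{T\in\cT}\|N_Tx\|_p^p .
\]
We have
\begin{equation}\label{Ydual}
\|x\|_Y^p=\sup\Big\{\sum c_J|J|x_J^p:\ \|c\|_\cT\le1\Big\}.
\end{equation}
To bound the right side, group the arcs $J\in T$ with $x_J^p>t$ under the maximal ones and integrate in $t$. For the reverse inequality, take $x$ finitely supported and let $c_J|J|$ be the measure of the part of $J$ on which the supremum defining $N_Tx$ is first attained at $J$.

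For a sequence $\beta=(\beta_J)\ge0$, define
\[
\cM(\beta)=\sup_{\|x\|_Y\le1}\Big\|\Big(\sum\beta_J^2x_J^2\chi_J\Big)^{1/2}\Big\|_q .
\]
By \eqref{Ydual} and Proposition \ref{carleson}, $\|Ux\|_Y\lesssim\|x\|_Y$. Since $(U\beta)_J^2x_J^2\lesssim\sum_{K\sim J}\beta_K^2(Ux)_K^2$, it follows from \eqref{neigh} that
\begin{equation}\label{MU}
\cM(U\beta)\lesssim\cM(\beta).
\end{equation}

Kahane's inequality states that $\mathbb E\|\sum\varepsilon_jx_j\|^q\asymp(\mathbb E\|\sum\varepsilon_jx_j\|^2)^{q/2}$ for independent random signs $\varepsilon_j$ and vectors $x_j$ in any normed space, with constants depending only on $q$. Apply it to $F\mapsto\cS F(\xi)$, and note that $\mathbb E\sup_{Q_J}|\sum\varepsilon_jF_j|^2\ge\sup_{Q_J}\sum|F_j|^2$. This gives
\begin{equation}\label{kahane}
\big\|\cS(\max_j|F_j|)\big\|_q^q\lesssim\mathbb E\,\Big\|\cS\Big(\sum_j\varepsilon_jF_j\Big)\Big\|_q^q .
\end{equation}

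\begin{proposition}\label{model}
Let $2<p<\infty$ and $0<q<\infty$. Then $\|J_g\|\asymp\cM(\gamma)$.
\end{proposition}

\begin{proof}
Given $f$, put $x_J=|J|^{-1/p}\sup_{Q_J}\tilde f$. Then $|J|\sup_{Q_J}|fg'|\le\gamma_Jx_J$, and $\|x\|_Y\lesssim\|f\|$ by \eqref{Ydual} and Proposition \ref{carleson}. So $\|J_g\|\lesssim\cM(\gamma)$.

For the converse, let $\|J_g\|\le1$. Put $\gamma_J^\flat=\gamma_J$ if $J$ is a root. Otherwise put
\[
\gamma_J^\flat=|J|^{1+\frac1p}\inf\Big\{\sup_\Omega\rho|g'|:\ \Omega\subset Q_J,\ \lambda(\Omega)\ge\tfrac12\lambda(Q_J)\Big\}.
\]

\textbf{Step 1.} We show that $\cM(\gamma^\flat)\lesssim1$. Let $x$ be finitely supported with $\|x\|_Y\le1$, and consider only trees that meet its support. For $J\in T$, let $y_J$ be the mean of $N_Tx$ over $J$. Select the root of $T$. When $K\in T$ has been selected, select the maximal $J\in T$ with $J\subset K$ and $y_J>2y_K$; they cover at most half of $K$.

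Let $\mathcal K$ be the finite family of all selected arcs, let $c$ be its indicator sequence, and let $K(J)$ be the smallest selected arc containing $J$ in the tree of $J$. The construction and the dyadic maximal theorem give
\[
\|c\|_\cT\le2,\qquad\sum_{K\in\mathcal K}y_K^p|K|\lesssim1,\qquad x_J\le2y_{K(J)} .
\]
For $K\in\mathcal K$, let $I_K$ be the root of its tree and choose any $a_K\in Q_{I_K}$. Put $f_K=y_K|K|^{1/p}u_{K,a_K}$, with $u_{K,a}$ as in \eqref{test}. Apply Lemma \ref{boot} to $c$, with $B\asymp1$. By H\"older's inequality,
\[
\Big(\sum_K|f_K|\Big)^p\le\Big(\sum_Ky_K^p|I_K|\,|k_{a_K}|^pP(z_K,\cdot)W_{z_K}^{2(p-1)}\Big)\Big(\sum_KP(z_K,\cdot)W_{z_K}^{-2}\Big)^{p-1}.
\]
The last factor is bounded, by \eqref{jones} and slow variation. Since $|z_K|\ge|a_K|$, \eqref{b2} and \eqref{mbound} give, for all choices of signs,
\[
\Big\|\sum\pm f_K\Big\|^p\lesssim\sum y_K^p|I_K|\,m_{a_K}(z_K)\lesssim\sum y_K^p|K|\lesssim1 .
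\]
By \eqref{kahane} and \eqref{area},
\begin{equation}\label{synth}
\big\|\cS(\max_K|f_Kg'|)\big\|_q\lesssim1 .
\end{equation}

Now choose each $a_K$ at random. With probability $1/2$, distribute it according to normalized $\lambda$ on $Q_{I_K}$. With probability $1/2$, place it at a fixed point of $Q_{I_K}$ where $\rho|g'|$ is at least half its supremum over $Q_{I_K}$. For each $J$ in the support of $x$, the event
\[
|J|\sup_{Q_J}|f_{K(J)}g'|\gtrsim\gamma_J^\flat x_J
\]
has probability at least $1/4$. For roots this comes from the second choice, and for other arcs from Lemma \ref{lower}.

Fix $\xi\in\T$. Let $Z_0=\sum(\gamma_J^\flat x_J)^2\chi_J(\xi)$, and let $Z$ be the part of this sum for which the event occurs. Then $Z\le Z_0$ and $\mathbb EZ\ge Z_0/4$. So $Z\ge Z_0/8$ with probability at least $1/8$, and $Z_0^{q/2}\lesssim\mathbb EZ^{q/2}$. Integrating in $\xi$ and using \eqref{synth} completes Step 1.

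\textbf{Step 2.} For every $\varepsilon>0$ there is $C_\varepsilon$ such that
\[
\sup_{Q_J}|F|\le\varepsilon\sup_{Q_J^*}|F|+C_\varepsilon\sup_\Omega|F|
\]
for all $J$, all $F\in H(\D)$ and all $\Omega\subset Q_J$ with $\lambda(\Omega)\ge\lambda(Q_J)/2$. If not, move $z_J$ to $0$ and apply Montel's theorem. This produces a nonzero analytic function on $D(0,\delta_0)$ that vanishes on a set of positive area, which is impossible.

Apply the inequality to $F=fg'$ and take the supremum over $\|f\|\le1$. We get $\gamma\le C\varepsilon U\gamma+C_\varepsilon\gamma^\flat$. The same inequality holds, with $C$ independent of $n$, when $\gamma$ is replaced by
\[
\gamma_J^{(n)}=\gamma_J\min\{1,n|J|\}^{1+1/q}.
\]
By \eqref{point}, $\gamma_J\lesssim|J|^{1/p-1/q}$. Also $x_J\le|J|^{-1/p}\|x\|_Y$. Hence $\cM(\gamma^{(n)})<\infty$. For small $\varepsilon$, \eqref{MU} therefore gives $\cM(\gamma^{(n)})\lesssim\cM(\gamma^\flat)\lesssim1$. Let $n\to\infty$.
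\end{proof}

\begin{proposition}\label{B}
If $2<p=q<\infty$, then $\|J_g\|\asymp\sup_I\big(\frac1{|I|}\int_I\Sigma_I\,d\xi\big)^{1/r}$.
\end{proposition}

\begin{proof}
Denote the supremum by $\cN$. By Proposition \ref{model}, we need to compare it with $\cM(\gamma)$.

Sufficiency. Put $X=(\sum_T(N_Tx)^p)^{1/p}$, so that $\|X\|_p=\|x\|_Y$. Since $2/r+2/p=1$, H\"older's inequality over the trees gives
\begin{equation}\label{holder}
\sum_{J\subset I}\gamma_J^2x_J^2\chi_J\le\Sigma_I^{2/r}X^2 .
\end{equation}
By Chebyshev's inequality, the right side is at most $C\cN^2(\frac1{|I|}\int_IX)^2$ on at least half of $I$. Lemma \ref{dyadic}(ii) yields
\[
\Big\|\sum\gamma_J^2x_J^2\chi_J\Big\|_{p/2}\lesssim\cN^2\|MX\|_p^2\lesssim\cN^2\|x\|_Y^2 .
\]

Necessity. Fix $I$. By monotonicity we may assume that $\gamma$ is supported on finitely many subarcs of $I$. For $J\in T$, put
\begin{equation}\label{sigma}
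\sigma_J^2=\sum_{K\in T,\ K\supset J}\gamma_K^2 .
\end{equation}
Take $x_J=\sigma_J^{r/p}$, so that $\|x\|_Y^p=\int_I\Sigma_I$. Since $2r/p=r-2$, we have $\gamma_J^2x_J^2=\gamma_J^2\sigma_J^{r-2}$. By convexity,
\begin{equation}\label{incr}
\gamma_J^2\sigma_J^{r-2}\ge\tfrac2r\big(\sigma_J^r-(\sigma_J^2-\gamma_J^2)^{r/2}\big).
\end{equation}
The right side telescopes, so $\sum\gamma_J^2x_J^2\chi_J\gtrsim\Sigma_I$. H\"older's inequality now gives
\[
\int_I\Sigma_I\lesssim|I|^{2/r}\cM(\gamma)^2\Big(\int_I\Sigma_I\Big)^{2/p},
\]
and therefore $\cN\lesssim\cM(\gamma)$.
\end{proof}

\subsection{Case C}

The same model settles the range $p>\max\{2,q\}$.

\begin{proposition}\label{C}
If $0<q<p$ and $2<p<\infty$, then $\|J_g\|\asymp\|\Sigma_\T^{1/r}\|_s$.
\end{proposition}

\begin{proof}
By \eqref{holder} with $I=\T$ and H\"older's inequality, $\cM(\gamma)\le\|\Sigma_\T^{1/r}\|_s$.

For the converse we may assume that $\gamma$ is finitely supported. Let $\sigma_J$ be as in \eqref{sigma}, let $\alpha=s/r$, and put
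\[
\Theta_J=\sum_{T\in\cT}\Big(\sum_{K\in T,\ K\supset J}\gamma_K^2\Big)^{r/2},\qquad x_J^p=\sigma_J^r\,\Theta_J^{\alpha-1},
\]
with $x_J=0$ if $\Theta_J=0$. Let $\Theta_J^-$ be the value of $\Theta$ at the parent of $J$, with $\Theta_\T^-=0$. As $J$ shrinks to $\xi$, $\Theta_J$ increases to $\Sigma_\T(\xi)$. We use twice the elementary relation $(y-y')y^{\beta-1}\asymp y^\beta-(y')^\beta$, valid for $0\le y'\le y$ and $\beta>0$.

If $J$ lies in the tree with root $I$, then $\sigma_J^r=\Theta_J-\Theta_I^-$. So $x_J^p\asymp\Theta_J^\alpha-(\Theta_I^-)^\alpha$. Telescoping over the successive trees above a point gives $\sum_T(N_Tx)^p\lesssim\Sigma_\T^\alpha$.

Next, $1+2(\alpha-1)/p=2\alpha/q$. So by \eqref{incr},
\[
\gamma_J^2x_J^2\gtrsim(\Theta_J-\Theta_J^-)\,\Theta_J^{2\alpha/q-1}\asymp\Theta_J^{2\alpha/q}-(\Theta_J^-)^{2\alpha/q},
\]
and $\sum\gamma_J^2x_J^2\chi_J\gtrsim\Sigma_\T^{2\alpha/q}$. Altogether,
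\[
\int_\T\Sigma_\T^\alpha\lesssim\cM(\gamma)^q\Big(\int_\T\Sigma_\T^\alpha\Big)^{q/p},
\]
that is, $\|\Sigma_\T^{1/r}\|_s\lesssim\cM(\gamma)$. Proposition \ref{model} completes the proof.
\end{proof}

\begin{remark}\label{recover}
Let $\omega\in\mathcal D$ and $\widehat\omega(z)=\int_{|z|}^1\omega(t)\,dt$. The standard estimates for this class (see \cite{DWW}) give $\rho(z)^{-p}\asymp\widehat\omega(z)(1-|z|)$ and $\sum_J\sup_{Q_J}\tilde f^p\lesssim\|f\|^p$. By Proposition \ref{carleson} and \eqref{Ydual}, $\|x\|_Y^p\asymp\sum|J|x_J^p$. So the trees may be replaced by single arcs, and (B) and (C) become dyadic forms of the conditions in \cite[Theorem 1.1]{DWW}.
\end{remark}

\subsection{Case D}

The remaining case is reduced to the diagonal. We need the following theorem of Pisier.

\begin{lemma}[{\cite[Theorem 1.1]{Pi}}]\label{pisier}
Let $0<q<p<\infty$ and let $\{u_j\}$ be a family in $L^q(\T)$. Suppose that $\|\sup_j|y_ju_j|\|_q\le(\sum|y_j|^p)^{1/p}$ for all finitely supported families of scalars $(y_j)$. Then there is $b\ge0$ with $\int_\T b\le1$ such that
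\[
\|u_j\chi_\Omega\|_q\le C(p,q)\Big(\int_\Omega b\,d\xi\Big)^{1/q-1/p}
\]
for all $j$ and all measurable $\Omega\subset\T$.
\end{lemma}

\begin{proposition}\label{Dcase}
If $0<q<p$ and $1<p\le2$, then $\|J_g\|\asymp\|\tau^*\|_s$.
\end{proposition}

\begin{proof}
Put $t=q/2$.

Sufficiency. We may assume that $g$ is not constant and $\tau^*\in L^s(\T)$.

\textbf{Step 1.} Define
\[
G(z)=\sup_{a\in\D}\tau(a)|\psi_a(z)|^{2/s},\qquad G^*(\xi)=\sup_{J\ni\xi}\ \sup_{Q_J}G .
\]
If $z\in Q_J$ and $\xi\in J$, then $|\psi_a(z)|\lesssim|\psi_a(\xi)|$. Moreover, $\tau^*\ge\tau(a)$ on an arc of length $\asymp1-|a|$ lying within distance $C|1-\bar a\xi|$ of $\xi$. Hence $(G^*)^{s/2}\lesssim M((\tau^*)^{s/2})$, and $\|G^*\|_s\lesssim\|\tau^*\|_s$. In particular $G$ is finite. It is slowly varying, with a constant depending only on $s$.

Since $\|\cS(fg')\|_q\le\|G^*\|_s\|\cS(fg'/G)\|_p$, it suffices to show, uniformly in $n$, that
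\[
\Lambda:=\sup_{\|f\|\le1}\|\cS(fH)\|_p\lesssim1,\qquad H(z)=\frac{|g'(z)|}{G(z)}\min\{1,n(1-|z|)\}.
\]
By \eqref{point}, $(1-|z|)^{1+1/p}\rho|g'|\lesssim\tau\le G$. So Lemma \ref{outer} gives $\cS(fH)\lesssim nO^*$, and $\Lambda$ is finite.

\textbf{Step 2.} Test the definition of $\Lambda$ on $k_a\psi_{z_I}^{2/p}$. By \eqref{mbound},
\[
\int_I\Big(\sum_{J\subset I}|J|^2\sup_{Q_J}|k_aH|^2\chi_J\Big)^{p/2}d\xi\lesssim\Lambda^p\frac{|I|}{|1-\bar az_I|}.
\]
We have $|1-\bar a\xi|\lesssim|1-\bar az_I|$ on $I$. So Chebyshev's inequality and Lemma \ref{dyadic}(ii) give
\begin{equation}\label{high}
\|\cS(k_aH)\|_{2p}\lesssim\Lambda\Big(\int_\T\frac{d\xi}{|1-\bar a\xi|^2}\Big)^{\frac1{2p}}\lesssim\Lambda(1-|a|)^{\frac1{2p}-\frac1p}.
\end{equation}

Let $0<\varepsilon<1$ and $F_a=\cS(k_aH\chi_{\{|\psi_a|\ge\varepsilon\}})$. Then $F_a\le\varepsilon^{-2/s}\tau(a)^{-1}\cS(k_ag')$, and $F_a$ is supported where $|\psi_a(\xi)|\gtrsim\varepsilon$. By the definition of $\tau(a)$,
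\[
\|F_a\|_t\le C_\varepsilon(1-|a|)^{\frac1t-\frac1p}.
\]
Write $\frac1p=\frac\vartheta t+\frac{1-\vartheta}{2p}$ with $0<\vartheta<1$. H\"older's inequality and \eqref{high} give $\|F_a\|_p\le C_\varepsilon\Lambda^{1-\vartheta}$. Now Lemma \ref{rkt} yields
\[
\Lambda\le C\sup_a\big(\varepsilon^{2/p}\|\cS(k_aH)\|_p+\|F_a\|_p\big)\le C\varepsilon^{2/p}\Lambda+C_\varepsilon\Lambda^{1-\vartheta}.
\]
Taking $\varepsilon$ small proves $\Lambda\lesssim1$.

Necessity. Let $\|J_g\|\le1$. Since $p\le2$, we have $\mathbb E\|\sum\varepsilon_jy_jk_{a_j}\|^p\le\sum|y_j|^p$. So by \eqref{kahane} and Jensen's inequality, a constant multiple of the family $u_a=\cS(k_ag')$ satisfies the hypothesis of Lemma \ref{pisier}. Let $b$ be the resulting function, which we may take positive. By the Cauchy--Schwarz inequality,
\[
\int_\Omega u_a^t\lesssim|\Omega|^{1/2}\Big(\int_\Omega b\Big)^{t/s},\qquad\text{where }\frac ts=\frac12-\frac tp .
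\]
Let $I$ be any arc, not necessarily dyadic, and let $\mu=(\frac1{|I|}\int_I\sqrt b)^2$. Split $I$ into $\Omega_0=\{b\le\mu\}$ and $\Omega_j=\{4^{j-1}\mu<b\le4^j\mu\}$, $j\ge1$. Since $|\Omega_j|\le2^{1-j}|I|$,
\[
\frac1{|I|}\int_Iu_a^t\lesssim\frac1{|I|}\sum_{j\ge0}(2^{-j}|I|)^{1/2}(2^j\mu|I|)^{t/s}\lesssim|I|^{-t/p}\mu^{t/s}.
\]
If $a\in\Gamma(\xi)$, the Poisson kernel of $a$ is $\lesssim\sum_{j\ge0}2^{-j}\chi_{I_j}/|I_j|$, where $I_j$ is centered at $\xi$ and has length $\min\{1,2^j(1-|a|)\}$. Therefore $\tau(a)\lesssim(M\sqrt b\,(\xi))^{2/s}$. The maximal theorem in $L^2(\T)$ gives $\|\tau^*\|_s\lesssim1$.
\end{proof}

Propositions \ref{A}, \ref{B}, \ref{C} and \ref{Dcase} together prove Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{compact}]
The closed unit ball of $L^p_a(\omega)$ is compact for locally uniform convergence. So $J_g$ is compact exactly when $\|J_gf_j\|_{H^q}\to0$ for every sequence $(f_j)$ in that ball tending to $0$ locally uniformly.

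We have $J_{g_n}f=J_g(z^nf)$. If $\|f_n\|\le1$, then $z^nf_n\to0$ locally uniformly. Thus compactness implies $\|J_{g_n}\|\to0$.

Conversely, let $(f_j)$ be as above and $n\ge2$. We have $|z|^n\ge1/4$ on all but finitely many $Q_J$, and the contribution of those finitely many to $\cS(f_jg')$ tends uniformly to $0$. So \eqref{area} gives $\limsup_j\|J_gf_j\|_{H^q}\lesssim\|J_{g_n}\|$. Since $\|J_{g_n}\|\asymp\cN(g_n)$, the criterion follows.

In case (C), the numbers $\gamma_J$ associated with $g_n$ decrease to $0$ as $n\to\infty$. By dominated convergence, $\cN(g)<\infty$ implies $\cN(g_n)\to0$.
\end{proof}

\section{From Hardy space into Bergman space}

For $\omega\in\mathcal D$, a Littlewood--Paley formula turns $J_g:H^p\to L^q_a(\omega)$ into a Carleson embedding of $H^p$ \cite{DWW}. Theorem \ref{wild} shows how differently general weights behave.

\begin{proof}[Proof of Theorem \ref{wild}]
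Choose distinct points $a_1,\dots,a_n$ of modulus $1/2$. For fixed $j$, consider the functionals
\[
f\mapsto\int_{[0,a_j]}f(\zeta)u(\zeta)\,d\zeta,
\]
where $u$ is continuous on the segment $[0,a_j]$ and $u(0)=0$. A function in $H^p$ annihilated by all of them vanishes on the segment, hence identically. Since $H^p$ is reflexive, they are norm dense in $(H^p)^*$. Choose $u_j$ whose functional is close to $\ell_j$.

Together the $u_j$ define a continuous function on $\bigcup_j[0,a_j]$. This compact set has empty interior and connected complement. By Mergelyan's theorem, the function is a uniform limit of polynomials. Taking such a polynomial as $g'$, we can make each functional $f\mapsto J_gf(a_j)$ as close to $\ell_j$ in norm as we wish.

Fix this $g$. The functions $|J_gf|^q$ with $\|f\|_{H^p}\le1$ are locally equicontinuous. They are also uniformly bounded on $\D$, because $|f(z)|\le(1-|z|)^{-1/p}$ and $p>1$. So it suffices to take as the density of $\omega$ a small positive constant plus $n$ smooth bumps of mass one, concentrated near the points $a_j$.

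For the last assertion, take $n=1$ and let $\ell_1(f)$ be the $N$th Taylor coefficient of $f$. Then $\|\ell_1\|=1$. On the other hand, the value of $|\ell_1|$ at $(1-|a|^2)^{1/p'}(1-\bar az)^{-1}$ is $(1-|a|^2)^{1/p'}|a|^N\lesssim N^{-1/p'}$. Let $N\to\infty$ and $\varepsilon\to0$.
\end{proof}

\end{document}
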